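\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, booktabs, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}

\title{Integrability of projectively natural maps on twisted polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every projectively natural rule that produces a point from several consecutive vertices defines a dynamical system on the moduli space of twisted $n$-gons in $\PP^N$. The smallest nontrivial rules use $N+2$ vertices and form an $N$-parameter family. We prove that, in every dimension $N \geq 2$, no member of this family is completely integrable for all large $n$ except shifts and known pentagram maps. With one further exception, the other members conserve nothing but the monodromy when $n$ has no small prime factors. We also answer a question of Silverman: the Cayley--Bacharach map conserves only the monodromy for every $n \geq 2$, and its dynamical degree is $64$ whenever $n \nmid 8$.
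\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that the known pentagram maps are the only integrable systems of their size, and we determine the first integrals of the Cayley--Bacharach map. We work over $\C$.

\begin{defn}
A \emph{rule of width $m$} is a $\PGL_{N+1}$-equivariant rational map $\phi \colon (\PP^N)^m \dashrightarrow \PP^N$. A \emph{twisted $n$-gon} is a sequence $(v_i)_{i \in \Z}$ in $\PP^N$ together with a \emph{monodromy} $T \in \PGL_{N+1}$ satisfying $v_{i+n} = Tv_i$.
\end{defn}

Twisted $n$-gons up to projective equivalence form a variety $\M_n$ of dimension $Nn$. Weinreich constructed a GIT compactification $\M^N_{1,n}$ of it \cite{GIT}; we need only its birational type. The rules considered here induce rational maps
\[
\Phi \colon \M_n \dashrightarrow \M_n, \qquad v_i' = \phi(v_i, \ldots, v_{i+m-1}).
\]
When $\Phi$ is dominant, a \emph{first integral} is a rational function on $\M_n$ fixed by some iterate of $\Phi$. Functions of the conjugacy class of $T$ give $N$ independent first integrals, which we call \emph{monodromy integrals}. Complete integrability with rational integrals requires at least $Nn/2$.

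A rule of width at most $N+1$ must return one of its arguments, since the stabilizer of a general tuple fixes no other point. The first interesting width is therefore $N+2$. A rule of this width is determined by its value on a single projective frame, and that value is arbitrary.

\begin{defn}
Let $c = (c_0, \ldots, c_{N+1}) \in \C^{N+2}$ be nonconstant. Given general points $v_0, \ldots, v_{N+1}$, choose lifts $V_j \in \C^{N+1}$ with $\sum V_j = 0$. The \emph{minimal rule} with parameter $c$ is
\[
\phi_c(v_0, \ldots, v_{N+1}) = \Bigl[\, \sum c_j V_j \Bigr].
\]
Every rule of width $N+2$ has this form, and affine changes $c_j \mapsto \alpha c_j + \beta$ do not alter $\phi_c$. We single out the following parameters, up to affine change:
\begin{itemize}
\item Type I: $c = (0, \ldots, 0, 1, 0, \ldots, 0)$, with the $1$ in any position.
\item Type II: $c = (1, \ldots, 1, 0, \ldots, 0)$.
\item Type III: $c = (1, 0, 1, 0, \ldots)$.
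\item Type IV: $c = (0, 1, 2, \ldots, N+1)$.
\end{itemize}
\end{defn}

Type I rules relabel the vertices. Types II and III are the inverse dented and the short-diagonal pentagram maps, which have Lax representations and invariant Poisson structures \cite{Izo}. Our main theorem says that there are no other integrable minimal rules.

\begin{thm} \label{thm_main}
Let $N \geq 2$, and suppose that $c$ is not of Type I, II, or III. There is an integer $D \geq 1$ such that, for every $n$ coprime to $D$, the map $\Phi$ induced by $\phi_c$ on $\M_n$ is dominant and has the following properties.
\begin{itemize}
\item[\textup{(a)}] If $c$ is not of Type IV, every first integral of $\Phi$ is a monodromy integral.
\item[\textup{(b)}] If $c$ is of Type IV, then $\Phi$ has at most $N(n+3)/4$ algebraically independent first integrals.
\end{itemize}
In particular, $\Phi$ is not completely integrable if $n > 3$ is coprime to $D$.
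\end{thm}

\begin{example}
Let $N = 2$. The four-point rules are parametrized by $\PP^2$. Exactly six of them are completely integrable for all large $n$: the four shifts, the pentagram map $(1,0,1,0)$, and its inverse $(1,1,0,0)$.
\end{example}

\begin{example}
Schwartz's projective heat map \cite{Heat} has parameter $(0,1,-1,0)$. By Theorem \ref{thm_main}, it conserves only the monodromy when $n$ is a large prime.
\end{example}

The method also applies to wider rules. The \emph{Cayley--Bacharach rule} sends eight general points of $\PP^2$ to the ninth base point of the pencil of cubics through them. Silverman proposed studying its integrability; see \cite[Section 1.4]{GIT}. Here we can treat every $n \geq 2$.

\begin{thm} \label{thm_cb}
Let $n \geq 2$, and let $\Phi$ be induced by the Cayley--Bacharach rule.
\begin{itemize}
\item[\textup{(a)}] The map $\Phi$ is dominant, and every first integral of $\Phi$ is a monodromy integral.
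\item[\textup{(b)}] The first dynamical degree $\lambda_1(\Phi)$ equals $64$ if $n \neq 2, 4, 8$. In those three cases, $9 < \lambda_1(\Phi) \leq 64$.
\end{itemize}
\end{thm}

\begin{cor} \label{cor_dense}
In the setting of Theorem \ref{thm_main}\textup{(a)} or Theorem \ref{thm_cb}, a very general orbit is Zariski dense in its monodromy level set.
\end{cor}

\begin{question} We leave the following problems open.
\begin{enumerate}
\item Which rules of arbitrary width are integrable?
\item Does the Type IV map have any first integral besides the monodromy integrals?
\item Do all the maps in Theorem \ref{thm_main} satisfy $\lambda_1 > 1$ for large $n$?
\end{enumerate}
\end{question}

\subsection{Sketch of the proof of Theorem \ref{thm_main}}
A \emph{spiral} is a polygon of the form $v_i = g^i v_0$. General spirals are fixed points of $\Phi$, and Fourier analysis splits the derivative there into $N \times N$ blocks $S(\zeta)$, indexed by the $n$-th roots of unity. Each extra first integral forces a multiplicative relation among the eigenvalues of these blocks.

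To exclude relations, we first prove that the characteristic polynomial of $S(\zeta)$ is irreducible as the spiral varies. It then suffices to find a degenerate spiral at which exactly one eigenvalue of $S(\zeta)$ vanishes and the other blocks are invertible. Suitable degenerations replace $c$ by any nonconstant subword. A combinatorial lemma reduces us to five kinds of word, which we compute by hand.

\subsection{Motivation from integrable systems}
The pentagram map was introduced by Schwartz \cite{Sch} and proved integrable by Ovsienko--Schwartz--Tabachnikov \cite{OST} and Soloviev \cite{Sol}. Khesin--Soloviev found the short-diagonal and dented maps in higher dimension \cite{KS13, KS16}. Izosimov explained these examples through refactorization of difference operators supported on two arithmetic progressions \cite{Izo}. Theorem \ref{thm_main} is a converse to his construction for rules of width $N+2$. It does not assume that the rule is given by intersecting diagonals.

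\subsection{Motivation from algebraic dynamics}
Earlier negative results concern particular maps. Khesin--Soloviev gave numerical evidence of non-integrability by measuring height growth \cite{KS15}. Kaschner--Roeder computed the dynamical degrees of the heat map on closed pentagons \cite{KR}, and Weinreich found a skew pentagram map with exponential degree growth \cite{Skew}. Both computations use invariant surfaces. Spirals let us work in all dimensions and with arbitrarily many vertices.

\subsection{Outline}
Section \ref{sec_prelim} collects known tools. Section \ref{sec_symbol} introduces the symbol $S(z)$ and computes it for minimal rules. We prove Theorem \ref{thm_main} in Section \ref{sec_main}, and Theorem \ref{thm_cb} and Corollary \ref{cor_dense} in Section \ref{sec_cb}.

\section{Preliminaries} \label{sec_prelim}

A \emph{relation} among nonzero elements $\lambda_1, \ldots, \lambda_e$ of a field is a vector $k \in \Z^e$ with $\prod \lambda_i^{k_i} = 1$. The following lemma goes back to ideas of Poincar\'e and Ziglin; a meromorphic version is proved in \cite{FGZ}.

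\begin{lemma} \label{lem_poincare}
Let $f$ be a rational self-map of a variety $Y$. Suppose that $f$ is regular at a smooth fixed point, with nonzero eigenvalues $\lambda_1, \ldots, \lambda_e$ there. Then $f$ is dominant, and the transcendence degree of its field $K$ of first integrals is at most the rank of the lattice of relations among the $\lambda_i$.
\end{lemma}

\begin{proof}
Dominance is clear. Choose local parameters with $f^*x_i = \lambda_i x_i + \sum_{j > i} b_{ij} x_j$ to first order. Give them $\Q$-linearly independent weights $1 < \omega_1 < \cdots < \omega_e < 2$. Taking the exponent of the monomial of lowest weight defines a surjective valuation $\nu \colon \C(Y)^* \to \Z^e$. If $\nu(h) = k$, then $f^*$ multiplies the lowest term of $h$ by $\prod \lambda_i^{k_i}$. So every element of $\nu(K^*)$ has a nonzero multiple that is a relation. Functions whose values are linearly independent modulo $\nu(K^*) \otimes \Q$ are algebraically independent over $K$. Hence $e - \operatorname{rank} \nu(K^*) \leq e - \operatorname{trdeg} K$.
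\end{proof}

\begin{lemma} \label{lem_torsion}
Let $\rho \in \C(z)$ be nonconstant. There is an integer $D$ with the following property. If $\zeta, \xi \neq 1$ are roots of unity of orders coprime to $D$ and $\rho(\zeta) = \rho(\xi)$, then either $\xi = \zeta$, or $\xi = \zeta^{-1}$ and $\rho(z) = \rho(1/z)$ identically.
\end{lemma}

\begin{proof}
By the theorem of Ihara--Serre--Tate \cite{Lang}, all but finitely many torsion points of the curve $\rho(z) = \rho(z')$ in $(\C^*)^2$ lie on components that are torsion translates of subtori. Let $D$ be divisible by the orders of the exceptional points and of the translating points. Then $(\zeta, \xi)$ lies on a component that is a subtorus $\{(u^k, u^l)\}$, with $k, l$ coprime. Comparing degrees in $\rho(u^k) = \rho(u^l)$ gives $|k| = |l| = 1$.
\end{proof}

The \emph{first dynamical degree} of a dominant rational self-map $f$ is $\lambda_1(f) = \lim (\deg f^m)^{1/m}$. It is independent of the birational model and polarization \cite{DS}. If $f$ is a self-map of $Y \times \PP^k$ that covers a map $f_0$ of $Y$ and is linear on general fibers, then $\lambda_1(f) = \lambda_1(f_0)$ by the product formula of \cite{DN}.

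\section{Spirals and the symbol} \label{sec_symbol}

Identify the diagonal torus $\Theta \subset \PGL_{N+1}$ with its open orbit in $\PP^N$. Let $U_n$ be the set of $n$-th roots of unity other than $1$.

\begin{defn}
A point $g \in \Theta$ is \emph{admissible} for a rule $\phi$ if $\phi$ is regular at $(1, g, \ldots, g^{m-1})$, with value $p \in \Theta$. Let $S_j$ be the $j$-th partial derivative at the identity of
\[
(x_0, \ldots, x_{m-1}) \mapsto p^{-1} \phi(x_0, g x_1, \ldots, g^{m-1} x_{m-1}).
\]
The \emph{symbol} at $g$ is the endomorphism $S(z) = \sum_j S_j z^j$ of $\operatorname{Lie} \Theta$.
\end{defn}

If an admissible point exists, then $\Phi$ is defined for every $n$.

\begin{prop} \label{prop_test}
Let $g$ be admissible, and suppose that $S(\zeta)$ is invertible for all $\zeta \in U_n$. Let $e$ be the rank of the lattice of relations among the $N(n-1)$ eigenvalues of these matrices. Then $\Phi$ is dominant and has at most $N + e$ independent first integrals. If $e = 0$, every first integral is a monodromy integral.
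\end{prop}

\begin{proof}
Let $Y = \Theta \times (\Theta^{\Z/n} / \Theta)$. Sending $(h, x)$ to the polygon $v_i = h^i x_i$ with monodromy $h^n$ defines a dominant map $Y \dashrightarrow \M_n$. The map $\Phi$ lifts to
\[
(h, x) \mapsto (h, x'), \qquad x_i' = \phi(x_i, h x_{i+1}, \ldots, h^{m-1} x_{i+m-1}).
\]
The lift fixes $(h, 1)$ for all $h$ near $g$. At $(g,1)$, its derivative sends the tangent vector $(\zeta^i W)_i$ to $(\zeta^i S(\zeta) W)_i$. So its eigenvalues are $1$, repeated $N$ times, and those of the $S(\zeta)$. Now apply Lemma \ref{lem_poincare}.

If $e = 0$, every first integral on $Y$ is algebraic over $\C(h)$, and hence lies in $\C(h)$. A first integral of $\Phi$ therefore depends only on $T$.
\end{proof}

In an irreducible family of admissible points, the eigenvalues are algebraic functions. At a very general point, their values satisfy only the relations that hold identically. So it suffices to study relations among these functions.

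\subsection{The symbol of a minimal rule}
Put $d = N+1$. We allow any $d \geq 1$ for now. For a polynomial $B = \sum_{j=0}^d b_j x^j$, write $B_c = \sum c_j b_j x^j$.

Let $P = \sum_{j=0}^d a_j x^j$ have $d$ distinct nonzero roots. Evaluation at the roots identifies $A = \C[x]/(P)$ with $\C^d$. Then $\Theta = A^*/\C^*$ and $\operatorname{Lie} \Theta = A/\C$. Take $g = [x]$. The linear relation among $1, x, \ldots, x^d$ is $P$, so the rule returns $[P_c]$. Thus $g$ is admissible when the determinant $r(P)$ of multiplication by $P_c$ on $A$ is nonzero. This holds for general $P$, since $P(y) = P_c(y) = 0$ imposes two independent conditions for each $y \neq 0$.

Perturb $x^j$ to $x^j(1 + \epsilon z^j W)$. The relation changes to $P + \epsilon B$, where $B \equiv -P(zx)W \pmod P$. Hence
\begin{equation} \label{eq_symbol}
S(z)W = \frac{P_c(zx) W + B_c}{P_c} \quad \text{in } A/\C.
\end{equation}
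Any such $B$ of degree at most $d$ may be used. The formula also makes sense when $P$ has repeated roots. Let
\[
\chi = \chi_c(P; z, \mu) = \det(\mu - S(z)).
\]
This is unchanged by scaling $P$ or $x$. Reversing the order of the entries of $c$ and of the coefficients of $P$ replaces $S(z)$ by a conjugate of $z^d S(1/z)$.

Define $M \colon A \to A$ by $MW = P_c(zx) W + B_c$, where now $\deg B < d$. For $W = 1$ we have $B = z^d P - P(zx)$, so $M1 = z^d P_c$. It follows that
\begin{equation} \label{eq_det}
\det(\mu P_c - M) = r(P) \, (\mu - z^d) \, \chi.
\end{equation}
In particular, the coefficients of $r\chi$ are regular functions of $P$ wherever $a_d \neq 0$.

\begin{lemma} \label{lem_binomial}
If $c_0 \neq c_d$ and $P = a_0 + a_d x^d$, the eigenvalues of $S(z)$ are
\[
\frac{(c_0 - c_i) + (c_i - c_d) z^d}{c_0 - c_d} \qquad (0 < i < d).
\]
\end{lemma}

\begin{proof}
Take $W = x^i$ and $B = -a_0(1 - z^d) x^i$ in \eqref{eq_symbol}, and use $P_c(zx) \equiv a_0(c_0 - c_d z^d)$.
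\end{proof}

\begin{lemma}[Truncation] \label{lem_trunc}
Suppose that $c' = (c_1, \ldots, c_d)$ is nonconstant, and let $m$ be the least index with $c_m \neq c_0$. Let $P = xQ$, where $a_1 a_m a_d \neq 0$ and $Q$ is coprime to $Q_{c'}$. Then $\chi_c$ is regular at $P$. Its roots there are $z^m$ and the elements $z\mu'$, where $\mu'$ runs over the roots of $\chi_{c'}(Q)$.
\end{lemma}

\begin{proof}
We may assume that $c_0 = 0$. Then $P_c$, $P_c(zx)$, and $B_c$ are divisible by $x^m$. Cancel this factor in \eqref{eq_symbol}. The new denominator is a unit modulo $xQ$, so $S(z)$ extends regularly to $P = xQ$.

At this point, $A = \C \times \C[x]/(Q)$. For $W = (1, 0)$ we may take $B = 0$, so $S(z)W = z^m W$. For arbitrary $W$ we have $B = xB'$, where $B' \equiv -zQ(zx)W \pmod Q$. So the map induced on $(\C[x]/(Q))/\C$ is $z$ times the symbol of $c'$ at $Q$.
\end{proof}

By reversal, we may also truncate $c$ on the right. The roots are then those for $(c_0, \ldots, c_{d-1})$, together with one power $z^j$, where $j < d$.

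Let $\ZZ(c)$ be the Zariski closure of the set of polynomials $\chi_c(P) \in \C[z, \mu]$. It is an irreducible variety whose elements are monic of degree $d - 1$ in $\mu$. A \emph{subword} of $c$ is a block of consecutive entries. Repeated truncation gives the following.

\begin{cor} \label{cor_subword}
Let $c' = (c_i, \ldots, c_j)$ be a nonconstant subword of $c$. There is a map $\ZZ(c') \to \ZZ(c)$ that multiplies all roots by $z^i$ and adjoins fixed powers of $z$ as additional roots.
\end{cor}

\subsection{Irreducibility}

\begin{prop} \label{prop_irred}
Let $d \geq 3$, and suppose that $c$ is not of Type I or III. For all but finitely many $z \in \C$, the polynomial $\chi$ is irreducible in $\mu$ over the function field of the space $\PP^d$ of polynomials $P$.
\end{prop}

\begin{proof}
(1)\enspace We first show that the divisor of $r$ on $\{a_0 a_d \neq 0\}$ is reduced and irreducible. Its support $\Sigma$ is obtained from the linear space $L = \{P : P(1) = P_c(1) = 0\}$ by scaling $x$, so it is irreducible. If $c$ is of Type IV, then $r$ is the discriminant up to a unit, and we are done. Otherwise, $1$ is a simple root of a general $P \in L$.

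We claim that a general $P \in L$ shares no other root with $P_c$. By a dimension count, it suffices to show that the functionals $P(y)$ and $P_c(y)$ on $L$ have rank at least $1$ for every $y \neq 0, 1$, and rank $2$ for general $y$.

Put $u = (y^j)_j$, and multiply vectors entrywise. Rank $0$ means that $u$ and $uc$ lie in the span of $1$ and $c$. Then this span contains $1, u, u^2$, so $u$ takes only two values. This forces $y = -1$ and $c$ of Type III, which is excluded.

Since $c$ is not of Type I and $d \geq 3$, there are two disjoint pairs of indices on each of which $c$ is nonconstant. Order these indices as $i < j < k < l$. The corresponding minor of the four vectors $1, c, u, uc$ is
\[
\alpha (y^{i+j} + y^{k+l}) - \beta (y^{i+k} + y^{j+l}) + \gamma (y^{i+l} + y^{j+k}),
\]
where $\alpha = (c_i - c_j)(c_k - c_l)$, and $\beta, \gamma$ are the analogous products for the other two pairings. One of $\alpha, \beta, \gamma$ is nonzero, and the three groups of terms have no exponent in common. So the rank is $2$ for general $y$, proving the claim.

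Near a general $P \in L$, therefore, $r$ is a unit times the value of $P_c$ at the root of $P$ near $1$. The derivative of that value in the direction $B$ is $B_c(1) - B(1) P_c'(1)/P'(1)$. This is a nonzero functional of $B$, because $c$ is nonconstant. So the divisor is reduced.

(2)\enspace By \eqref{eq_det} and (1), the coefficients of $\chi$ have at most a simple pole along $\Sigma$. They have no other pole on $\PP^d$, by Lemma \ref{lem_trunc} and its reversal. Fix $z \neq 0$, and suppose that $\chi$ is a product of two nonconstant monic factors. By Gauss's lemma, one factor has no poles at all, so it has constant coefficients. Thus some $\mu_0 \in \C$ is a root of $\chi(z, \cdot)$ for every $\chi \in \ZZ(c)$.

(3)\enspace We show that such a $\mu_0$ exists for only finitely many $z$. Suppose first that $c_0 = c_d$. Let $m$ and $m'$ be the first and last indices where $c$ differs from $c_0$. Then $0 < m < m' < d$, since $c$ is not of Type I. Truncate $m$ times on the left, and apply Lemma \ref{lem_binomial}. We find that $\mu_0 = \theta z^m + (1 - \theta) z^d$, with $\theta$ in a finite set independent of $z$. By reversal, also $\mu_0 = \theta' z^{m'} + (1 - \theta')$, with $\theta'$ in a finite set. These polynomials in $z$ are distinct, so they agree at only finitely many points.

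Now suppose that $c_0 \neq c_d$. Lemma \ref{lem_binomial} gives $\mu_0 = \theta + (1 - \theta) z^d$. Next, truncate on the left at least once, continuing until the two ends of the word differ, and apply Lemma \ref{lem_binomial}. This shows that $\mu_0$ is the value of one of finitely many polynomials divisible by $z$. Doing the same on the right, $\mu_0$ is the value of one of finitely many polynomials of degree less than $d$. No polynomial has all three forms.
\end{proof}

\subsection{Examples} \label{sec_examples}
For each word in Table \ref{tab}, we exhibit $F, G \in \C[z, \mu]$ such that, for every $s \neq -1$, the monic scalar multiple of $F + sG$ lies in $\ZZ(c)$. Both $F$ and $G$ are monic in $\mu$, except that $G$ has leading coefficient $1 - z^2$ in row (W4). Brackets denote multiplicities, and $\rho = F(z, 0)/G(z, 0)$.

In row (W1), we require that $d \geq 2$, that $0, \theta, \theta'$ be distinct, and that $\theta \neq -\theta'$ if $d = 2$. We put $f = (\theta - \theta' z^d)/(\theta - \theta')$. In row (W5), we require that $d \geq 3$.

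\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lllll}
\toprule
& word & roots of $F$ & roots of $G$ & $\rho$ \\
\midrule
(W1) & $(\theta, 0, \ldots, 0, \theta')$ & $f\ [d-1]$ & $z,\ z^d\ [d-2]$ & $(f/z^{d-1})^{d-1}$ \\
(W2) & $(1,0,1,2)$ & $2z^3 - 1,\ z^3$ & $z,\ \frac{z + z^3}{2}$ & $\frac{2z(2z^3 - 1)}{1 + z^2}$ \\
(W3) & $(2,1,0,0)$ & $\frac{1 + z^3}{2},\ 1$ & $z,\ z$ & $\frac{1 + z^3}{2z^2}$ \\
(W4) & $(1,0,1,0,0)$ & $1,\ 1,\ z^4$ & $z^2,\ z^4$ & $\frac{1}{z^2(z^2 - 1)}$ \\
(W5) & $(1, 0, \ldots, 0, 1)$ & $z,\ z^d\ [d-2]$ & $1,\ z^2,\ z^d\ [d-3]$ & $z^{d-1}$ \\
(W6) & $(0,1,2,3)$ & $\frac{1 + 2z^3}{3},\ \frac{2 + z^3}{3}$ & $z,\ \frac{z + z^3}{2}$ & $\frac{2(1 + 2z^3)(2 + z^3)}{9z^2(1 + z^2)}$ \\
\bottomrule
\end{tabular}
\medskip
\caption{Six pencils of characteristic polynomials.} \label{tab}
\end{table}

\begin{example}[Rows (W1), (W2), (W3), (W6)]
Here $c_0, c_1, c_d$ are distinct. For $P = a_0 + a_1 x + a_d x^d$, scaling shows that $\chi$ is a rational function of $q = a_1^d/(a_0^{d-1} a_d)$. Normalizing $c_d = 0$ and $a_0 = a_d = 1$, we find
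\[
\pm r = c_1^{d-1}(c_1 - c_0) q + (-c_0)^d,
\]
and both coefficients are nonzero. By Lemma \ref{lem_trunc}, $\chi$ is regular at $q = \infty$. By \eqref{eq_det}, its only possible pole is a simple one at the zero of $r$. So $\chi = (F + sG)/(1 + s)$, where $s$ is a nonzero multiple of $q$, and $F$ and $G$ are the values at $q = 0$ and $q = \infty$. Lemmas \ref{lem_binomial} and \ref{lem_trunc} give the listed roots.
\end{example}

\begin{example}[Row (W4)]
Take $P = 1 + ux^2 + x^4$, so $P_c = 1 + ux^2 \equiv -x^4$. If $W$ is even, we may take $B$ even. Then $B_c = B - b_4 x^4$, and \eqref{eq_symbol} gives $S(z)W = z^4 W$.

If $W$ is odd, we may take $B$ odd, so $B_c = 0$. Then $S(z)$ is multiplication by $1 + (z^2 - 1)\nu$, where $\nu = -u/x^2$. Put $s = u^2$. Since $\nu^2 - s\nu + s = 0$, we obtain
\[
\chi = (\mu - z^4) \bigl( (\mu - 1)^2 + s(1 - z^2)(\mu - z^2) \bigr).
\]
\end{example}

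\begin{example}[Row (W5)]
Write $P = P_+ + P_-$, where $P_+ = P_c = a_0 + a_d x^d$. Put $Q_\pm = P_\pm(zx) - \mu P_\pm$. For $W \in A$, let $\ell(W)$ be the constant term of its representative of degree less than $d$. Lagrange interpolation gives
\[
\ell(W) = -a_0 \sum_{P(\alpha) = 0} \Res_{\alpha} \frac{W \, dx}{xP}.
\]
We have $(M - \mu P_+)W = Q_+ W - \ell(P(zx)W)$. This is a rank one perturbation of multiplication by $Q_+$. Since $P(zx) \equiv Q_+ + Q_-$, its determinant is $-\det(Q_+) \, \ell(Q_-/Q_+)$ for general $z$ and $\mu$.

Let $y$ run over the roots of $Q_+$. Then $\det(Q_+) = \pm(z^d - \mu)^d \prod_y P(y)$ and $yQ_+'(y) = -d a_0(1 - \mu)$. The form $Q_- \, dx/(xPQ_+)$ is regular at $0$ and $\infty$. The residue theorem and \eqref{eq_det} therefore give
\[
r\chi = \pm \frac{(z^d - \mu)^{d-1}}{1 - \mu} \cdot \prod_y P(y) \cdot \frac1d \sum_y \frac{Q_-(y)}{P(y)}.
\]
Take $P_+ = \epsilon(s + x^d)$ and $P_- = x - x^2$, where $s \neq 0, -1$. Then $r = \pm s(1 + s)$. The $y$ are the $d$-th roots of $w = -s(1 - \mu)/(z^d - \mu)$, which does not depend on $\epsilon$. As $\epsilon \to 0$, the product tends to $\pm w(1 - w)$, and the average tends to $z^2 - \mu + (z - z^2)/(1 - w)$. Hence $\chi$ tends to
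\[
(\mu - z^d)^{d-3} \, \frac{(\mu - z)(\mu - z^d) + s(\mu - 1)(\mu - z^2)}{1 + s}.
\]
\end{example}

These pencils contain the degenerations that we need.

\begin{lemma} \label{lem_zero}
For each word in Table \ref{tab}, there is an integer $D$ such that the following holds for $n$ coprime to $D$ and $\zeta \in U_n$. The number $s = -\rho(\zeta)$ is finite and different from $-1$. The polynomial $(F + sG)(\zeta, \mu)$ has a simple root at $\mu = 0$. For $\xi \in U_n$, we have $(F + sG)(\xi, 0) = 0$ exactly when $\xi = \zeta$ in rows \textup{(W1)--(W5)}, and exactly when $\xi = \zeta^{\pm 1}$ in row \textup{(W6)}.
\end{lemma}

\begin{proof}
The function $\rho$ is nonconstant, and it is invariant under $z \mapsto 1/z$ only in row (W6). Let $\sigma(z)$ be the value of $\partial_\mu \log(F/G)$ at $\mu = 0$. It is the sum of the reciprocal roots of $G$ minus the sum of the reciprocal roots of $F$. In rows (W4) and (W5) it is a nonzero Laurent polynomial. In the other rows it has poles at the zeros of the first listed root of $F$. So $\sigma \neq 0$.

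Choose $D$ as in Lemma \ref{lem_torsion}. Enlarge it so that $U_n$ avoids the zeros of $F(z,0)$, $G(z,0)$, $\sigma$, and $\rho - 1$. The assertion about $\xi$ follows from Lemma \ref{lem_torsion}. The root is simple because $\partial_\mu(F + sG)(\zeta, 0) = F(\zeta, 0) \sigma(\zeta)$.
\end{proof}

\section{Classification of minimal rules} \label{sec_main}

\begin{lemma} \label{lem_words}
If a nonconstant word $c$ is not of Type I, II, III, or IV, then up to reversal and affine change it has a subword of one of the forms \textup{(W1)--(W5)}.
\end{lemma}

\begin{proof}
Suppose that $c$ takes at least three values. In a shortest subword with three values, each end value occurs only once, so the interior is constant. This subword is of the form (W1) unless it is a three-term arithmetic progression. In that case, extend the progression as far as possible. It is not all of $c$, so after normalizing we find a subword $(\theta, 0, 1, 2)$ with $\theta \neq -1$. If $\theta = 1$, this is (W2). If $\theta = 0$, it is the reversal of (W3). Otherwise $(\theta, 0, 1)$ is of the form (W1).

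Suppose that $c$ takes two values, and divide it into maximal constant runs. An interior run of length at least $2$ gives (W5), so assume that all interior runs have length $1$. Two runs would give Type II and three would give Type I, so there are at least four. Since $c$ is not of Type III, an end run has length at least $2$. This gives (W4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Reversing $c$ reindexes the eigenvalues and multiplies them by roots of unity, which does not change the rank of their lattice of relations. So we may assume that $c$ has a subword of one of the forms (W1)--(W5) in case (a), and the subword (W6) in case (b). Choose $D$ as in Lemma \ref{lem_zero} for this subword. Enlarge $D$ so that Proposition \ref{prop_irred} applies to every $z \in U_n$.

Let $\mu_1(\zeta), \ldots, \mu_N(\zeta)$, for $\zeta \in U_n$, be the eigenvalues of $S(\zeta)$ in a common splitting field over $\C(\PP^d)$. By irreducibility, they are nonzero, and the Galois group permutes the eigenvalues of each $S(\zeta)$ transitively. Let
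\[
\widetilde\ZZ \subset \ZZ(c) \times \C^{N(n-1)}
\]
be the irreducible subvariety with generic point $(\chi, (\mu_i(\zeta)))$. The Galois group acts on $\widetilde\ZZ$ by permuting the eigenvalue coordinates. The projection $\widetilde\ZZ \to \ZZ(c)$ is finite, since $\chi$ is monic, and hence it is surjective.

Let $k = (k_i(\zeta))$ be a relation among the eigenvalues. After moving negative powers to the other side, it becomes an equality of two monomials in disjoint sets of coordinates, valid on all of $\widetilde\ZZ$.

(a)\enspace Fix $\zeta \in U_n$. By Lemma \ref{lem_zero} and Corollary \ref{cor_subword}, there is a point of $\widetilde\ZZ$ at which exactly one eigenvalue coordinate vanishes, and this coordinate is some $\mu_i(\zeta)$. By transitivity, such a point exists for each $i$. Evaluating the relation there gives $k_i(\zeta) = 0$. So $k = 0$, and Proposition \ref{prop_test} finishes the proof.

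(b)\enspace We first study relations among the roots of the pencil (W6) over $\overline{\C(s)}$. For all but finitely many $z$, the quadratics $F$ and $G$ have four distinct roots between them. The discriminant of $F + sG$ is then a quadratic in $s$ with distinct roots, namely the branch values of the degree two map $-F/G$. The product of these roots is
\[
\frac{\operatorname{disc} F}{\operatorname{disc} G} = \frac49 \left( \frac{z^2 + z + 1}{z(z+1)} \right)^2.
\]
Replacing $z$ by $1/z$ multiplies this by $z^2$. After enlarging $D$, the quadratic extensions of $\C(s)$ attached to $\zeta$ and $\zeta^{-1}$ are therefore nontrivial and distinct, for every $\zeta \in U_n$.

Choose one root for $\zeta$ and one for $\zeta^{-1}$. Since the two extensions are distinct, there is a place above $s = -\rho(\zeta)$ at which both chosen roots vanish. By Lemma \ref{lem_zero}, they vanish to the same order, and all other roots are units there. So their exponents in any relation sum to $0$. The four exponents attached to $\zeta^{\pm 1}$ thus have the form $(e, e, -e, -e)$.

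Map this pencil into $\ZZ(c)$ by Corollary \ref{cor_subword}, and lift it to $\widetilde\ZZ$. The additional coordinates are roots of unity. We obtain four coordinates, one of which is some $\mu_i(\zeta)$, whose exponents in every relation agree up to fixed signs. By transitivity, every coordinate belongs to such a quadruple. Hence the lattice of relations has rank at most $N(n-1)/4$. Proposition \ref{prop_test} gives at most $N(n+3)/4$ independent first integrals.
\end{proof}

\section{Application: the Cayley--Bacharach map} \label{sec_cb}

Now let $\phi$ be the Cayley--Bacharach rule. It is regular at any eight points for which the cubics through them form a pencil with nine distinct base points. It is given by polynomials of degree $8$ in each argument \cite[Section 3]{RRS}.

We use the spirals $g = (1 : t : t^3)$, which lie on the cuspidal cubic $y = x^3$. Let $L_0, \ldots, L_7$ be the Lagrange basis polynomials for the nodes $1, t, \ldots, t^7$. Put
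\[
w = -\sum_{j=0}^7 t^j, \qquad R_z(t) = \sum_{j=0}^7 L_j(w) (zt^3)^j.
\]

\begin{lemma} \label{lem_cb_symbol}
For general $t$, the point $g$ is admissible, and the eigenvalues of $S(z)$ are
\[
\mu_1(z) = -w^{-1} \sum_{j=0}^7 (zt)^j, \qquad \mu_2(z) = w^{-3} R_z(t).
\]
\end{lemma}

\begin{proof}
Restricting cubics to the curve $(u, u^3)$ gives exactly the polynomials of degree at most $9$ with no $u^8$ term. For general $u_0, \ldots, u_7$, those vanishing at the $u_j$ are the multiples of $(u + \sum u_j) \prod (u - u_j)$. So $\phi$ returns the point with parameter $-\sum u_j$. It is regular there whenever the nine parameters are distinct, as they are for $u_j = t^j$ and general $t$.

Use the coordinates $u = x$ and $\nu = y - x^3$. Move the eight points of the spiral to first order, with normal displacements $\epsilon \nu_j$. The cubic $y - x^3$ deforms to a cubic $y - x^3 - \epsilon H$ through the moved points. Subtracting a member of the pencil from $H$, we may assume that its restriction has degree at most $7$. The restriction then equals $\sum \nu_j L_j$. The deformed cubic passes through the moved ninth point, so the normal displacement of that point is $\epsilon \sum \nu_j L_j(w)$.

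Thus all partial derivatives of $\phi$ are triangular, with diagonal entries $-1$ and $L_j(w)$. The formulas follow because $(1 : \lambda : \lambda^3) \in \Theta$ scales $(u, \nu)$ by $(\lambda, \lambda^3)$.
\end{proof}

\begin{prop} \label{prop_cb_indep}
The functions $\mu_1(\zeta), \mu_2(\zeta) \in \overline\Q(t)$, where $\zeta$ runs over all roots of unity other than $1$, are nonzero and multiplicatively independent.
\end{prop}

\begin{proof}
The zeros and poles of $w$ and $\mu_1(\zeta)$, and the poles of $R_\zeta$, lie at $0$, $\infty$, and roots of unity. We locate other zeros of $R_\zeta$ by working $3$-adically and $11$-adically. In each case, $O(b)$ denotes a function bounded by $|b|$ on the region considered.

(1)\enspace The $k$-th divided difference of the data $t^j \mapsto y^j$ is a polynomial of degree $k$ in $y$ that vanishes at $y = 1, \ldots, t^{k-1}$. Comparing leading coefficients in Newton's interpolation formula gives
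\[
R_\zeta = \sum_{k=0}^7 \Delta_k, \qquad \Delta_k = \prod_{i=0}^{k-1} \frac{(\zeta t^3 - t^i)(w - t^i)}{t^k - t^i}.
\]
Embed $\overline\Q$ in $\C_3$. Let $X$ range over the integers of $\C_3$ whose residue is not in $\mathbb F_3$. Put $s = -1/(X + 28)$ and $t = 1 + 9s$. Distinct roots of unity are at distance at least $|3|^{1/2}$, so $t$ is not a root of unity. Writing $h = \zeta - 1$, we have, up to factors $1 + O(3)$,
\[
t^k - t^i = 9s(k - i), \qquad w - t^i = 9s(X - i), \qquad \zeta t^3 - t^i = h.
\]
Hence $\Delta_k = \binom{X}{k} h^k (1 + O(3))$, and $|\Delta_k| = |h^k/k!|$.

If $|h| < 1$, then $v_3(h) = 1/2$ or $v_3(h) \leq 1/6$. Accordingly, $\Delta_0$ or $\Delta_6$ is strictly larger than the other terms, and $R_\zeta$ has no zero in the region. If $|h| = 1$, then
\begin{equation} \label{eq_3adic}
R_\zeta = \Delta_6 \cdot (1 + hX + O(3)).
\end{equation}
In both cases $R_\zeta$ is a nonzero function.

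Now suppose that $\prod \mu_1(\zeta)^{k_\zeta} \mu_2(\zeta)^{l_\zeta} = 1$. Let $\zeta_0$ be a root of unity whose residue is not $\pm 1$. Then $X_0 = -1/(\zeta_0 - 1)$ lies in the region. By \eqref{eq_3adic} and Hensel's lemma, $R_{\zeta_0}$ has a zero with $X \equiv X_0 \pmod 3$. If $R_\zeta$ vanishes there too, then $\zeta \equiv \zeta_0 \pmod 3$, so $\zeta = \zeta_0$. Taking orders of vanishing gives $l_{\zeta_0} = 0$. Thus $l$ is supported on the set $\Omega$ of roots of unity $\zeta \neq 1$ whose order divides $2 \cdot 3^e$ for some $e$.

(2)\enspace Embed $\overline\Q$ in $\C_{11}$. Put $t = 4 + 11s$, where $s$ is integral and $4s + 5$ is a unit. Direct expansion gives
\[
t^5 - 1 = 11(4s + 5) + O(11^2), \qquad w - 1 = 11(s + 5) + O(11^2).
\]
In particular, $t$ is not a root of unity. The difference of two distinct nodes $t^i, t^j$ has valuation $1$ if $i \equiv j \pmod 5$, and is a unit otherwise. Both $w - 1$ and $w - t^5$ are $O(11)$. So $L_j(w) = O(11)$ for $j \neq 0, 5$, while $L_5(w) = (s+5)/(4s+5) + O(11)$. Since $\sum L_j = 1$, we get
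\[
(4s + 5) R_\zeta = (\zeta^5 + 3)s + 5\zeta^5 + O(11).
\]
The residue of $-3$ has order $10$, so $\zeta^5 + 3$ is a unit for $\zeta \in \Omega$. Put $s_\zeta = -5\zeta^5/(\zeta^5 + 3)$. Then $4s_\zeta + 5 = 15(1 - \zeta^5)/(\zeta^5 + 3)$ is a unit, so $R_\zeta$ has a zero with $s \equiv s_\zeta$. The residues of the $s_\zeta$ are distinct for $\zeta \in \Omega$, so no other $R_\xi$ with $\xi \in \Omega$ vanishes at this zero. Hence $l = 0$.

(3)\enspace Put $k_1 = -\sum_{\zeta \neq 1} k_\zeta$. The relation now reads
\[
\prod_\zeta \left( \frac{1 - (\zeta t)^8}{1 - \zeta t} \right)^{k_\zeta} = 1.
\]
The coefficient of $t^m$ in the logarithm is $\frac1m \sum k_\zeta \zeta^m$, multiplied by $-7$ if $8 \mid m$. So $\sum k_\zeta \zeta^m = 0$ for all $m \geq 1$, and $k = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cb}]
Part (a) follows from Propositions \ref{prop_test} and \ref{prop_cb_indep}.

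For (b), let $\widetilde\Phi$ be the map induced by $\phi$ on the space $\PP^8 \times (\PP^2)^n$ of tuples $(T, v_0, \ldots, v_{n-1})$. The frame $v_0, Tv_0, T^2v_0, T^3v_0$ identifies this space birationally with $\PGL_3 \times \M_n$. By equivariance, $\widetilde\Phi$ acts on the fibers $\PGL_3 \subset \PP^8$ by right translations. So $\lambda_1(\Phi) = \lambda_1(\widetilde\Phi)$.

Each vertex of the $m$-th iterate is given by polynomials of total degree $64^m$ in $v_i, \ldots, v_{i+7m}$. Their degree in $T$ is $O(m \, 64^m)$. Hence $\lambda_1 \leq 64$.

For the lower bound, let $E$ be a smooth cubic with a flex as origin. On sequences $u = (u_i)$ in $E$, the rule acts by
\[
\Lambda = -(1 + \sigma + \cdots + \sigma^7),
\]
where $\sigma$ is the shift. It is regular whenever $u_i, \ldots, u_{i+7}, (\Lambda u)_i$ are distinct for all $i$.

Suppose that $n \nmid 8$. Let $T$ be the projective transformation that translates $E$ by a point $\tau$ of order $3$. Take a very general sequence with $u_{i+n} = u_i + \tau$. We claim that all entries of $(\sigma^j - 1)\Lambda^m u$ are nonzero for $1 \leq j \leq 7$ and $m \geq 0$. If $n \mid j$, they equal $\tau$ or $2\tau$. If $n \nmid j$, the operator $(\sigma^j - 1)\Lambda^m$ on $n$-periodic sequences is a nonzero circulant integer matrix, as we see by replacing $\sigma$ with a primitive $n$-th root of unity. So each entry is a nonconstant function of $u$. This proves the claim.

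Consider the curve of polygons $(u_i + x)_i$, where $x \in E$. We have
\[
\Lambda^m(u + x) = \Lambda^m u + (-8)^m x.
\]
The eight input points at each stage are distinct by the claim. The output differs from each of them by $-9(-8)^m x$ plus a constant. So every iterate of $\widetilde\Phi$ is regular at the general point of this fixed curve. On the curve, each vertex of the $m$-th iterate is a map $E \to \PP^2$ of degree $3 \cdot 64^m$. Hence $\lambda_1 \geq 64$.

Finally, let $n \in \{2, 4, 8\}$. Take $E$ with an automorphism $T$ of order $6$ that fixes the origin, acting as $\omega = e^{\pi i/3}$. Sequences with $u_{i+n} = \omega u_i$ form a copy of $E^n$, on which $\sigma$ and $\Lambda$ act by matrices over $\Z[\omega]$. The matrix $\sigma$ has the eigenvalue $e^{\pi i/3n}$. The corresponding eigenvalue of $\Lambda$ has modulus
\[
b = \frac{\sin(4\pi/3n)}{\sin(\pi/6n)} > 3.
\]
So the matrices $(\sigma^j - 1)\Lambda^m$ for $1 \leq j \leq 7$ and $(\Lambda - \sigma^j)\Lambda^m$ for $0 \leq j \leq 7$ are nonzero. They commute with $\sigma$, so each of their rows is nonzero. All iterates of $\widetilde\Phi$ are therefore regular at a very general point of $E^n$. If we vary only the $k$-th coordinate of this point, the $i$-th vertex of the $m$-th iterate has degree $3|(\Lambda^m)_{ik}|^2$. Hence $\lambda_1 \geq b^2 > 9$.
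\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_dense}]
By Amerik--Campana \cite{AC}, a dominant rational self-map has an invariant rational map whose fiber through a very general point is the Zariski closure of the orbit of that point. The coordinates of this invariant map are first integrals. In our cases they are monodromy integrals, so the orbit closure is the whole level set.
\end{proof}

\end{document}
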